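# Divergence-free extension domains: necessary and sufficient conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the sets from which divergence-free vector fields can be extended as divergence-free fields. In each function space the answer is a geometric condition on the complement. For an arbitrary bounded open set, the condition is a form of quasiconvexity in $L^1$, and a $p'$-Poincaré inequality in $L^p$ for $1<p<\frac n{n-1}$. In $W^{1,p}$, $1<p<\infty$, a bounded domain has the extension property exactly when it is a Sobolev extension domain whose exterior consists of finitely many John domains. The endpoint $W^{1,1}$ behaves differently: an $(\varepsilon,\delta)$-domain has the property exactly when its exterior is locally uniform too. In all four cases the extension can be chosen linear. This answers questions of Gmeineder and Schiffer, who treated Lipschitz domains.

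## 1. Introduction

### 1.1. Aims and scope

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be open, bounded and non-empty, and let $X$ stand for $L^p$ or $W^{1,p}$. We write $X_{\rm div}(\Omega)$ for the solenoidal (distributionally divergence-free) fields in $X(\Omega;\mathbb R^n)$. We ask when $\Omega$ has one of the following properties.

**(E)** There is an open set $\Omega'\supset\overline\Omega$ such that every $u\in X_{\rm div}(\Omega)$ is the restriction of a field in $X_{\rm div}(\Omega')$.

**(L)** There are an open set $\Omega'\supset\overline\Omega$ and a bounded linear extension operator $\mathscr E\colon X(\Omega;\mathbb R^n)\to X(\mathbb R^n;\mathbb R^n)$ such that $\operatorname{div}\mathscr Eu=0$ in $\Omega'$ for all $u\in X_{\rm div}(\Omega)$.

Clearly (L) implies (E). Gmeineder and Schiffer [GS] proved (L) in $L^1$ and $W^{1,1}$ for Lipschitz domains, and showed that cusps can destroy it in some spaces $L^p$. They left three questions open:

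- What is the optimal condition on $\Omega$?
- What happens at inward cusps when $p=1$?
- Does the constraint affect the extendability of Sobolev fields at all?

We answer them by giving conditions that are both necessary and sufficient.

### 1.2. Context and previous results

**Lipschitz domains.** Solenoidal extensions for $1<p<\infty$ go back to Kato, Mitrea, Ponce and Taylor [KMPT]. Extensions of differential forms are constructed in [HLZ] and, recently, by Licht [Li].

**Rough domains.** Irving [Ir] identified the normal traces of divergence-measure fields with the Arens–Eells space of the boundary. He deduced extension theorems, also for integrable fields, under a quasiconvexity-type hypothesis on the complement. This is the closest precursor of the sufficiency part of Theorem 2.1.

**The plane.** On a simply connected planar domain, solenoidal fields are rotated gradients, so (E) in $L^p$ becomes a Sobolev extension problem. Its dependence on the complement is known: see [KMS, GR] for $p=1$, and Koskela, Rajala and Zhang [KRZ] for $1<p<2$. Theorems 2.1 and 2.2 extend this duality to all dimensions and all bounded open sets.

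**The divergence equation.** Acosta, Durán and Muschietti [ADM] solved $\operatorname{div}v=g$ in $W_0^{1,p}$ on John domains. Jiang, Kauranen and Koskela [JKK] proved that the John condition is necessary for domains with the separation property. The exterior of an extension domain need not have that property, so we give a different argument, based on volume growth.

## 2. Main results and strategy of proof

Fix an open ball $B_0\supset\Omega$ with $\operatorname{dist}(\Omega,\partial B_0)>2$, and put
$$F:=\overline{B_0}\setminus\Omega,\qquad U:=B_0\setminus\overline\Omega .$$
The ball only serves to make these sets bounded.

### 2.1. Extensions in $L^1$ and $L^p$

A compact set $S$ is *thickly quasiconvex* if there is $C$ with the following property. For all $x,y\in S$ and every Lebesgue null set $Z$, some curve $\gamma\subset S$ joins $x$ to $y$, has length at most $C|x-y|$, and satisfies $\mathscr H^1(\gamma\cap Z)=0$. Conditions of this kind were introduced in [DJS]. The closure of a quasiconvex domain is an example, as one sees by perturbing polygons.

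**Theorem 2.1 ($L^1$-case).** *For $X=L^1$, each of (E) and (L) is equivalent to the following condition: $F$ has finitely many components, and each of them has an interior point and is thickly quasiconvex.*

We call $S$ a *$q$-Poincaré set* if there are $c,C,\lambda>0$ such that, for all $x\in S$, $0<r\le\operatorname{diam}S$ and Lipschitz $\phi$, with $S_r:=S\cap B(x,r)$,
$$|S_r|\ge cr^n,\qquad \frac1{|S_r|}\int_{S_r}|\phi-(\phi)_{S_r}|\le Cr\Big(\frac1{|S_{\lambda r}|}\int_{S_{\lambda r}}|\nabla\phi|^q\Big)^{1/q}.$$
Here $(\phi)_{S_r}$ is the mean value.

**Theorem 2.2 ($L^p$-case).** *Let $X=L^p$, $1<p<\infty$, and $q=p'$.*

(a) *If $p<\frac n{n-1}$, each of (E) and (L) is equivalent to the following condition: $F$ has finitely many components, and each of them has an interior point and is a $q$-Poincaré set. In that case there is $\epsilon>0$ such that one operator gives (L) in $L^t$ for all $1\le t<p+\epsilon$.*

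(b) *For every $p$, (E) holds if and only if there are a compact set $K\subset U$ and a constant $C$ such that, for all $\phi\in C^\infty(\mathbb R^n)$,*
$$\inf_{\psi\in C_c^\infty(\Omega)}\|\nabla(\phi-\psi)\|_{L^q(\Omega)}\le C\big(\|\nabla\phi\|_{L^q(F)}+\|\phi\|_{L^q(K)}\big).\tag{2.1}$$

Inequality (2.1) says that the complement is an extension set for scalar $W^{1,q}$-functions.

### 2.2. Extensions in $W^{1,p}$ and $W^{1,1}$

A bounded domain $G$ is a *John domain* if there are $x_0\in G$ and $c>0$ such that every point is joined to $x_0$ by a curve $\gamma$, parametrised by arc length, with $\operatorname{dist}(\gamma(t),\partial G)\ge ct$.

**Theorem 2.3 ($W^{1,p}$-case).** *Let $\Omega$ be a bounded domain and $X=W^{1,p}$, $1<p<\infty$. Each of (E) and (L) is equivalent to the following condition: every function in $W^{1,p}(\Omega)$ extends to $W^{1,p}(\mathbb R^n)$, and $U$ has finitely many components, each of which is a John domain.*

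A bounded open set $G$ is *locally uniform* if it satisfies the corkscrew and chain conditions:

**(C)** There are $M,r_0>0$ such that for all $a\in\overline G$ and $0<r\le r_0$ there is $z$ with $|z-a|\le Mr$ and $B(z,r)\subset G$.

**(H)** For every $\Lambda\ge2$ there are $N,r_1>0$ with the following property. If $r\le r_1$, $B(x,r)\cup B(y,r)\subset G$ and $|x-y|\le\Lambda r$, then $x$ and $y$ are joined by a curve of length at most $Nr$ whose $\frac rN$-neighbourhood lies in $G$.

It is standard that the connected locally uniform sets are the bounded $(\varepsilon,\delta)$-domains of Jones [Jo].

**Theorem 2.4 ($W^{1,1}$-case).** *Let $\Omega$ be a bounded $(\varepsilon,\delta)$-domain and $X=W^{1,1}$. Each of (E) and (L) holds if and only if $U$ is locally uniform.*

**Addendum 2.5 (Global extension).** *In Theorems 2.1 and 2.2(a), one can take $\Omega'=\mathbb R^n$ if and only if $F$ is also connected. In Theorems 2.3 and 2.4, one can do so if and only if $U$ is also connected.*

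### 2.3. On the geometry of the domain

Lipschitz domains satisfy all four conditions, so the two main theorems of [GS] are special cases. Section 7 contains examples that separate the conditions.

Some cases are not settled here. For $p\ge\frac n{n-1}$, Theorem 2.2(b) reduces the problem to the classical one for $W^{1,q}$ with $q\le n$, but gives neither a geometric criterion nor a linear operator. In $W^{1,1}$ we do not characterise the domains outside Jones' class. We do not treat $p=\infty$.

### 2.4. Strategy of proof

All necessity proofs start from one observation. A field generated in $\mathbb R^n$ by sources outside $\Omega$ is solenoidal in $\Omega$. Subtracting its extension leaves a field with the same sources near $\Omega$ that vanishes in $\Omega$. Thus the complement must carry flux almost as cheaply as the whole space, and we turn this into geometry.

For sufficiency in Lebesgue spaces, the flux between neighbouring Whitney cubes is sent back through the complement. In $W^{1,p}$, the divergence of an unconstrained extension is corrected with the operator of [ADM]. That operator is unbounded for $p=1$, so there we split the extension into localised pieces and correct each piece at its own scale.

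### 2.5. Structure of the paper

Section 3 collects tools. Sections 4, 5 and 6 treat $L^p$, $W^{1,p}$ and $W^{1,1}$, each together with its part of Addendum 2.5. Section 7 contains examples and applications.

## 3. Preliminaries

### 3.1. General notation and known results

We write $d:=\operatorname{dist}(\cdot,\Omega)$ and $\Omega_\delta:=\{d<\delta\}$. The uncentred maximal operator is $\mathcal M$, and $\Delta^{-1}$ is the Newton potential. For $1<p<\infty$, the operator $\nabla\Delta^{-1}\colon L^p(B_0)\to W^{1,p}(B_0;\mathbb R^n)$ is a bounded right inverse of the divergence.

A set $A$ is *measure dense* if $|A\cap B(x,r)|\ge cr^n$ for all $x\in\overline A$ and $0<r\le1$. An open measure dense set has a boundary of measure zero. If $v\in BV_{\rm loc}$ vanishes a.e. on a measure dense set $A$, Poincaré's inequality gives
$$\int_{B(x,3r)}|v|\le Cr\,|Dv|(B(x,3r))\qquad\text{whenever }\operatorname{dist}(x,A)\le2r\le2.\tag{3.1}$$

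We use the following theorems.

- **[KZ]** A complete doubling metric measure space with a $(1,q)$-Poincaré inequality, $1<q<\infty$, has a $(1,s)$-Poincaré inequality for some $s<q$.
- **[HKT]** Let $\Omega$ be a domain and $1<p<\infty$. If every function in $W^{1,p}(\Omega)$ extends to $W^{1,p}(\mathbb R^n)$, then $\Omega$ is measure dense and there is a bounded linear extension operator.
- **[ADM]** On a John domain $G$, for $1<p<\infty$, the divergence has a bounded linear right inverse from the mean-zero functions in $L^p(G)$ to $W_0^{1,p}(G;\mathbb R^n)$.
- **[Jo]** On a bounded $(\varepsilon,\delta)$-domain, $W^{1,p}$-functions extend to $\mathbb R^n$ for all $1\le p\le\infty$.

### 3.2. Two lemmas on sources and fluxes

**Lemma 3.1.** *Assume (E). There are $\delta\in(0,1]$ and $C$ with the following property. For every $w\in X(B_0;\mathbb R^n)$ that is solenoidal in $\Omega$, there is $v\in X(\mathbb R^n;\mathbb R^n)$, supported in $B_0$, with*
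$$v=0\text{ in }\Omega,\qquad \operatorname{div}v=\operatorname{div}w\text{ in }\Omega_\delta,\qquad\|v\|_X\le C\|w\|_{X(B_0)}.$$

*Proof.* We may assume $\Omega'\subset B_0$. By the open mapping theorem, $w|_\Omega$ has an extension $\tilde w\in X_{\rm div}(\Omega')$ with controlled norm. Fix $\chi\in C_c^\infty(\Omega')$ equal to $1$ on some $\Omega_\delta$, and put $v:=\chi(w-\tilde w)$. ∎

**Lemma 3.2.** *Let $K$ be closed and measure dense, and let $G$ be a component of $\mathbb R^n\setminus K$. Suppose that $v\in BV_{\rm loc}(\mathbb R^n;\mathbb R^n)$ vanishes a.e. on $K$ and that $\operatorname{div}v\in L^1_{\rm loc}$. Then $\operatorname{div}(1_Gv)=1_G\operatorname{div}v$.*

*Proof.* Put $\chi_\epsilon:=1_G\min\{1,\operatorname{dist}(\cdot,K)/\epsilon\}$. By (3.1) and a covering argument, for every bounded Borel set $A$,
$$\int_A|v||\nabla\chi_\epsilon|\le C|Dv|\big(\{z:\operatorname{dist}(z,A)+\operatorname{dist}(z,K)\le C\epsilon\}\big).$$
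Letting $\epsilon\to0$ shows that $v_1:=1_Gv\in BV_{\rm loc}$ and $Dv_1=1_GDv+\mu$, where $|\mu|\le C\,1_K|Dv|$. We must show that the trace of the matrix-valued measure $\mu$ vanishes.

At each point of $K$ where $v$ has an approximate limit, this limit is $0$. Hence $1_K|Dv|$, and with it $\mu$, is concentrated on the jump set $J_v$ [AFP, Theorem 3.78, Propositions 3.73 and 3.92]. If $\nu$ is the normal to $J_v$, then by [AFP, Theorem 3.77]
$$\mu=(v_1^+-v_1^-)\otimes\nu\ \mathscr H^{n-1}\llcorner(J_v\cap K).$$
At points of $J_v\cap K$, one of the traces $v^\pm$ is $0$, because $K$ is measure dense. Since $\operatorname{div}v$ has no singular part, $v^+\cdot\nu=v^-\cdot\nu$ at $\mathscr H^{n-1}$-a.e. such point. So both normal components vanish. Finally $v_1^\pm\in\{0,v^\pm\}$, whence $\operatorname{tr}\mu=0$. ∎

## 4. Divergence-free extensions in Lebesgue spaces

Until Section 4.4, let $1\le p<\frac n{n-1}$, so that $q=p'\in(n,\infty]$.

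### 4.1. Flows between two points

For a compact set $S$, consider the inequality
$$|\phi(x)-\phi(y)|\le C|x-y|^{1-n/q}\|\nabla\phi\|_{L^q(S\cap B(x,\lambda|x-y|))}\tag{M$_q$}$$
for all $x,y\in S$ and all Lipschitz $\phi$ on $\mathbb R^n$. A *flow in $S$ between $x$ and $y$* is an integrable field $v_{xy}$ that vanishes outside $S$ and satisfies
$$\int v_{xy}\cdot\nabla\phi=\phi(x)-\phi(y)\qquad\text{for all Lipschitz }\phi .$$

**Lemma 4.1.** *Let $S$ be compact and connected, with more than one point.*

(a) *For $q<\infty$, $(\mathrm M_q)$ holds if and only if $S$ is a $q$-Poincaré set. In that case there are $s\in(n,q)$, $\lambda>0$ and flows $v_{xy}$ in $S$ that vanish outside $B(x,\lambda|x-y|)$ and satisfy $\|v_{xy}\|_{s'}\le C|x-y|^{1-n/s}$.*

(b) *If $(\mathrm M_\infty)$ holds, then $S$ is thickly quasiconvex. If $S$ is thickly quasiconvex, there are flows in $S$ with $\|v_{xy}\|_1\le C|x-y|$.*

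*Proof.* (a) Assume $(\mathrm M_q)$. Given $x\in S$ and $r<\frac12\operatorname{diam}S$, choose $y\in S$ with $|x-y|=r$, and test with $\phi=(r-|\cdot-x|)_+$. This gives $|S\cap B(x,r)|\ge cr^n$. The Poincaré inequality follows, because $(\mathrm M_q)$ bounds the oscillation of $\phi$ on $S\cap B(x,r)$.

Conversely, the Poincaré inequality gives $(\mathrm M_q)$ by summing over dyadic balls around $x$ and $y$. The series converges since $q>n$.

At almost every point of $S$, the pointwise Lipschitz constant of $\phi|_S$ equals $|\nabla\phi|$. Hence [KZ] applies to $S$ with Lebesgue measure, and $(\mathrm M_s)$ holds for some $s\in(n,q)$. The Hahn–Banach theorem in $L^s(S\cap B(x,\lambda|x-y|))$ yields $v_{xy}$.

(b) Each of the two hypotheses implies
$$\operatorname{Lip}(\phi|_S)\le C\|\nabla\phi\|_{L^\infty(S)}.\tag{4.1}$$
For the second hypothesis, let $Z$ be the set of points of $S$ where $\nabla\phi$ does not exist or exceeds its essential supremum over $S$, and integrate along $\gamma$. It remains to show that (4.1) produces flows, and that flows produce curves.

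*Flows.* The Lipschitz functions on $S$ modulo constants form the dual of the Arens–Eells space $\mathrm{AE}(S)$, in which $\delta_x-\delta_y$ has norm $|x-y|$ [We]. For $v\in L^1(S;\mathbb R^n)$, the functional $Tv\colon\phi\mapsto\int_Sv\cdot\nabla\phi$ depends only on $\phi|_S$. It is continuous under uniform convergence with bounded Lipschitz constants, so it belongs to $\mathrm{AE}(S)$. By (4.1), the adjoint of $T\colon L^1(S;\mathbb R^n)\to\mathrm{AE}(S)$ is bounded below. Thus $T$ is onto, with norm control.

*Curves.* Fix a null set $Z$ and put $v=v_{xy}$. Choose open sets $O_m\supset Z\cup(\mathbb R^n\setminus S)$, $m\ge1$, with $\int_{O_m}|v|\le2^{-m}\|v\|_1$. The function $g:=1+\sum_m1_{O_m}$ is lower semicontinuous, and $\int g|v|\le2\|v\|_1$.

Let $g_k\ge1$ be bounded and continuous with $g_k\uparrow g$. Let $\phi_k(z)$ be the infimum of $\int_\gamma g_k$ over all curves from $y$ to $z$. Then $|\nabla\phi_k|\le g_k$, so $\phi_k(x)\le2\|v\|_1$. By the Arzelà–Ascoli theorem and lower semicontinuity, a subsequence of almost minimising curves converges to a curve $\gamma$ with $\int_\gamma g\le2\|v\|_1$. This curve has length at most $2\|v\|_1$, and zero length in $Z$ and in the open set $\mathbb R^n\setminus S$. In particular it lies in $S$. ∎

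### 4.2. Necessity of the conditions

Assume (E), and take $\delta$ from Lemma 3.1. Let $x,y\in F$ with $r:=|x-y|$ small and $d(x)<\delta/2$.

Comparing $\phi(x)$ and $\phi(y)$ with the mean of $\phi$ over $B(x,2r)$ gives a flow $w$ between $x$ and $y$ in the closure of this ball, with
$$|w(z)|\le C(|z-x|^{1-n}+|z-y|^{1-n}).$$
Thus $\|w\|_p\le Cr^{1-n/q}$, and $w$ is solenoidal in $\Omega$. Lemma 3.1 and mollification give
$$|\phi(x)-\phi(y)|\le C_1r^{1-n/q}\|\nabla\phi\|_{L^q(F)}\tag{4.2}$$
for Lipschitz $\phi$ with compact support in $\Omega_\delta$.

We localise this estimate as in [Ko]. Let $\phi$ be any Lipschitz function with $\phi(x)\ne\phi(y)$. After normalising and truncating, we may assume that $\phi(x)=1$, $\phi(y)=0$ and $0\le\phi\le1$. If $\lambda r<\delta/2$, we may apply (4.2) to $\chi\phi$, where $\chi:=(1-|\cdot-x|/(\lambda r))_+$. This gives
$$1\le C_1r^{1-n/q}\|\nabla\phi\|_{L^q(F\cap B(x,\lambda r))}+CC_1\lambda^{n/q-1}.$$
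Fix $\lambda\ge2$ so that the last term is at most $\frac12$. Then $(\mathrm M_q)$ holds on $F$ for these $x,y$. If instead $d(x)\ge\delta/2$, it follows from Morrey's inequality on $B_0\cap B(x,2r)$. Hence there is $r_*>0$ such that $(\mathrm M_q)$ holds for all $x,y\in F$ with $|x-y|<r_*$.

Points in different components of the compact set $F$ are separated by a Lipschitz function that is locally constant near $F$. So distinct components are at distance at least $r_*$, and there are only finitely many. On each component $S$, we obtain $(\mathrm M_q)$ for all pairs by joining distant points through boundedly many short steps and enlarging $\lambda$.

Finally, let $S$ be a component that does not contain $\partial B_0$, and let $z\in S$. The field $u=(\cdot-z)/|\cdot-z|^n$ belongs to $L^p_{\rm div}(\Omega)$. Take $\phi\in C_c^\infty(\Omega\cup S)$ equal to $1$ near $S$. Then $\nabla\phi$ is supported in $\Omega$, and $\int u\cdot\nabla\phi\ne0$. So $u$ has no solenoidal extension to the open set $\Omega\cup S$, and therefore $S\not\subset\Omega'$. It follows that $S$ meets $U$ and has an interior point. It also follows that $\Omega'=\mathbb R^n$ forces $F$ to be connected.

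By Lemma 4.1, the conditions in Theorems 2.1 and 2.2(a) are necessary.

### 4.3. Definition of the extension

Now assume these conditions. Fix an interior point $z_S$ of each component $S$ of $F$.

Let $(Q_i)$ be a Whitney covering of $\Omega$ with side lengths $\ell_i$. Let $(\beta_i)$ be a smooth partition of unity with $\beta_i$ supported in $Q_i^*:=\frac76Q_i$ and $|\nabla\beta_i|\le C/\ell_i$. Let $a_i\in\partial\Omega$ be a point closest to $Q_i$. Below, sums over $i<j$ run over the pairs with $Q_i^*\cap Q_j^*\neq\emptyset$. For these pairs $|a_i-a_j|\le C\ell_i$.

If $a_i$ and $a_j$ lie in the same component, let $v_{ij}:=v_{a_ia_j}$ be the flow from Lemma 4.1, with $v_{ij}=0$ if $a_i=a_j$. Only finitely many pairs have $a_i\in S$ and $a_j\in S'\ne S$. For these, put $v_{ij}:=v_{a_iz_S}-v_{a_jz_{S'}}$. Define
$$\mathscr Eu:=1_\Omega u-\sum_{i<j}c_{ij}(u)\,v_{ij},\qquad c_{ij}(u):=\int_\Omega u\cdot(\beta_j\nabla\beta_i-\beta_i\nabla\beta_j).$$
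This is a linear extension operator, and $|c_{ij}(u)|\le C\ell_i^{-1}\int_{Q_i^*}|u|$.

*Boundedness.* The finitely many exceptional pairs contribute a bounded operator of finite rank. The other pairs satisfy $\|v_{ij}\|_1\le C\ell_i$, which gives the $L^1$-bound. If $p>1$, let $1<t<s'$, noting that $s'>p$. For $h\in L^{t'}$, Hölder's inequality gives
$$\int|v_{ij}||h|\le C\ell_i\inf_{Q_i^*}(\mathcal M|h|^s)^{1/s}.$$
Since $s<t'$, the maximal theorem yields
$$\sum_{i<j}|c_{ij}(u)|\int|v_{ij}||h|\le C\int_\Omega|u|\,(\mathcal M|h|^s)^{1/s}\le C\|u\|_t\|h\|_{t'}.$$

*Solenoidality.* Let $u$ be solenoidal, and let $\phi\in C_c^\infty(\mathbb R^n)$ vanish at the points $z_S$. If $F$ is connected, this restriction on $\phi$ is not needed. Put $W\phi:=\sum_i\phi(a_i)\beta_i$. Then
$$\nabla W\phi=\sum_{i<j}\big(\phi(a_i)-\phi(a_j)\big)(\beta_j\nabla\beta_i-\beta_i\nabla\beta_j),$$
and therefore
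$$\int\mathscr Eu\cdot\nabla\phi=\int_\Omega u\cdot\nabla(\phi-W\phi).$$
The function $\phi-W\phi$ has bounded gradient and is bounded by $C\operatorname{dist}(\cdot,\partial\Omega)$. Cutting it off at distance $\epsilon$ from $\partial\Omega$ gives an admissible test function and changes the last integral by at most $C\int_{\{\operatorname{dist}(\cdot,\partial\Omega)<2\epsilon\}}|u|$. This tends to $0$, so the integral vanishes.

Thus (L) holds with $\Omega'=\mathbb R^n\setminus\{z_S\}_S$, and with $\Omega'=\mathbb R^n$ if $F$ is connected. This proves Theorems 2.1 and 2.2(a). ∎

### 4.4. Proof of Theorem 2.2(b)

By duality, the left side of (2.1) is the supremum of $\int_\Omega u\cdot\nabla\phi$ over the unit ball of $L^p_{\rm div}(\Omega)$.

Assume (E). Let $\tilde u$ be an extension of $u$ with controlled norm, and take $\chi$ as in the proof of Lemma 3.1. From $\int\tilde u\cdot\nabla(\chi\phi)=0$ we obtain (2.1) with $K=\operatorname{spt}\nabla\chi$.

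Conversely, assume (2.1) and let $u\in L^p_{\rm div}(\Omega)$. The Hahn–Banach theorem gives $v\in L^p(F;\mathbb R^n)$ and $g\in L^p(K)$ such that
$$\int_\Omega u\cdot\nabla\phi+\int_Fv\cdot\nabla\phi=\int_Kg\phi\qquad\text{for all }\phi\in C^\infty(\mathbb R^n).$$
So $1_\Omega u+1_Fv$ is solenoidal outside $K$. ∎

## 5. Divergence-free extensions in $W^{1,p}$ for $1<p<\infty$

### 5.1. A criterion for the John condition

**Lemma 5.1.** *Let $G\subsetneq\mathbb R^n$ be open, $d_G:=\operatorname{dist}(\cdot,\mathbb R^n\setminus G)$ and $1\le q<\infty$. Suppose that*
$$\|\phi\|_q\le C_0\|d_G\nabla\phi\|_q\tag{5.1}$$
*for all Lipschitz $\phi$ with compact support in $\{0<d_G<\delta\}$. Then there is $c>0$ such that every $x$ with $0<d_G(x)<\delta/2$ is joined to $\{d_G=\delta/2\}$ by a curve $\gamma$, parametrised by arc length, with $ct\le d_G(\gamma(t))\le\delta/2$.*

*Proof.* Let $k(x,y):=\inf_\gamma\int_\gamma d_G^{-1}$ be the quasihyperbolic distance, and put $D_t:=\{y:k(x,y)<t\}$. Let $T:=2C_0$. Choose $m\in\mathbb N$ such that $R:=1+mT$ satisfies $2^m>(4R)^n$.

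We claim that $D_R$ contains a point with $d_G\ge2d_G(x)$. Suppose not. Then $D_R\subset B(x,2Rd_G(x))$, and $\overline{D_R}$ is a compact subset of $\{0<d_G<\delta\}$. For $t+T\le R$, apply (5.1) to
$$\phi:=\min\{1,(t+T-k(x,\cdot))_+/T\}.$$
Since $d_G|\nabla\phi|\le1/T$, we get $|D_t|\le\frac12|D_{t+T}|$. As $D_1\supset B(x,d_G(x)/2)$, iteration gives $2^m\le(4R)^n$. This contradiction proves the claim.

Repeating the claim yields points $x_0=x,x_1,\dots$ with $d_G(x_j)=2^jd_G(x)$, joined consecutively by arcs of quasihyperbolic length less than $R$. On the arc starting at $x_j$, the ratio $d_G/d_G(x_j)$ lies between $e^{-R}$ and $e^R$. So this arc has length at most $Re^Rd_G(x_j)$. Concatenate the arcs and stop when $d_G$ first equals $\delta/2$. The resulting curve works with $c^{-1}=2Re^{2R}$. ∎

### 5.2. Proof of Theorem 2.3

*Necessity.* Assume (E), and let $f\in W^{1,p}(\Omega)$. With $w:=\nabla\Delta^{-1}(1_\Omega\partial_1f)$, the field $fe_1-w$ is solenoidal in $\Omega$. Extend it, add $w$ and cut off. The first component of the result extends $f$. By [HKT], $\Omega$ is therefore measure dense.

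Consequently every $v\in W^{1,p}(\mathbb R^n)$ that vanishes in $\Omega$ satisfies $|v|\le Cd\,\mathcal M|\nabla v|$ a.e. in $\{0<d<1\}$. Hence
$$\|v/d\|_{L^p(\{0<d<1\})}\le C\|\nabla v\|_p .$$

Let $q=p'$, and let $\phi$ be Lipschitz with compact support in $\{0<d<\delta\}$. Put $g:=|\phi|^{q-1}\operatorname{sgn}\phi$ and apply Lemma 3.1 to $w=\nabla\Delta^{-1}g$. The resulting field $v$ gives
$$\|\phi\|_q^q=\int\phi\operatorname{div}v=-\int v\cdot\nabla\phi\le C\|g\|_p\|d\nabla\phi\|_q=C\|\phi\|_q^{q-1}\|d\nabla\phi\|_q .$$
This duality argument follows [DMRT, JKK]. Thus Lemma 5.1 applies to $G=\mathbb R^n\setminus\overline\Omega$.

Using radial segments near $\partial B_0$, we conclude that every point of $U$ is joined by a John curve, with a uniform constant, to the compact set
$$A:=\{x\in U:\operatorname{dist}(x,\partial U)\ge\delta/2\}.$$
This set meets only finitely many components of $U$. Within each component, its points can be joined to a fixed centre by curves of bounded length that stay uniformly away from $\partial U$. So $U$ has finitely many components, and each is a John domain.

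Suppose that $\Omega'=\mathbb R^n$ and that $U$ is disconnected. Then $\mathbb R^n\setminus\overline\Omega$ has a bounded component $G$. Take $\theta\in C_c^\infty(G)$ with $\int\theta=1$, and subtract from $\nabla\Delta^{-1}\theta$ a global solenoidal extension of its restriction to $\Omega$. The difference $v$ vanishes in $\Omega$ and has divergence $\theta$. Lemma 3.2 with $K=\overline\Omega$ gives $\int\theta=0$, a contradiction.

*Sufficiency.* By [HKT], $|\partial\Omega|=0$, and there is a bounded linear extension operator $E$ whose values are supported in $B_0$. For each component $U_j$ of $U$, fix $\theta_j\in C_c^\infty(U_j)$ with integral $1$, and let $\mathcal B_j$ be the right inverse from [ADM]. Put
$$\mathscr Eu:=Eu-\sum_j\mathcal B_j\big(1_{U_j}\operatorname{div}Eu-\lambda_j\theta_j\big),\qquad\lambda_j:=\int_{U_j}\operatorname{div}Eu .$$
If $u$ is solenoidal, then $\operatorname{div}\mathscr Eu=\sum_j\lambda_j\theta_j$. This proves (L). If $U$ is connected, the single coefficient vanishes because $\mathscr Eu$ has compact support. ∎

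## 6. Divergence-free extensions in $W^{1,1}$

### 6.1. Elementary flows

Let $\zeta$ be a standard mollifier supported in the unit ball, and write $\zeta_{z,r}:=r^{-n}\zeta((\cdot-z)/r)$. For a curve $\gamma$ from $x$ to $y$, and for $r<r'$, the fields
$$V_1:=\int\zeta_{\gamma(t),r}\,\gamma'(t)\,dt,\qquad V_2:=\int_r^{r'}(\cdot-x)\,\zeta_{x,t}\,\frac{dt}t$$
satisfy
$$\begin{aligned}\operatorname{div}V_1&=\zeta_{x,r}-\zeta_{y,r},&\|\nabla V_1\|_1&\le C\operatorname{length}(\gamma)/r,\\ \operatorname{div}V_2&=\zeta_{x,r}-\zeta_{x,r'},&\|\nabla V_2\|_1&\le C\log(r'/r).\end{aligned}\tag{6.1}$$
An *exterior bump of size $r$* is a function $\zeta_{z,r/2}$ with $B(z,r)\subset U$.

### 6.2. Necessity of local uniformity

This part uses only (E) and the measure density of $\Omega$. Take $\delta$ from Lemma 3.1.

Let $d(x),d(y)\ge r$ and $|x-y|\le\Lambda r\le1$, where $\Lambda\ge2$. By (6.1), we can dilate $\zeta_{x,r/2}$ to radius $\Lambda r$, translate it to $y$ and contract it, at total cost $C\log\Lambda$. Lemma 3.1 then gives a compactly supported field $v$ with
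$$v=0\text{ in }\Omega,\qquad\operatorname{div}v=\zeta_{x,r/2}-\zeta_{y,r/2}\text{ in }\Omega_\delta,\qquad\|\nabla v\|_1\le C\log\Lambda .\tag{6.2}$$

*Step 1: No component $G$ of $U$ lies in $\Omega_{\delta/2}$.* Otherwise apply Lemma 3.1 to $\nabla\Delta^{-1}\theta$, where $\theta\in C_c^\infty(G)$ and $\int\theta=1$. Lemma 3.2 then gives $\int\theta=0$. As in Section 5.2, $\Omega'=\mathbb R^n$ forces $U$ to be connected.

*Step 2: Condition (C).* We first find a constant $\Lambda$ with the following property. If $d(x),d(y)\ge r$, $2\Lambda r\le|x-y|\le10\Lambda r\le1$ and $\overline B(x,\Lambda r)\subset\Omega_\delta$, then
$$d(z)\ge2r\quad\text{for some }z\in B(x,\Lambda r).\tag{6.3}$$
Suppose that (6.3) fails, and take $v$ from (6.2) with $10\Lambda$ in place of $\Lambda$. Test its divergence with $(\Lambda r-|\cdot-x|)_+$ and use (3.1). This gives
$$(\Lambda-1)r\le\int_{B(x,\Lambda r)}|v|\le Cr\|\nabla v\|_1\le Cr\log(10\Lambda),$$
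which is false for large $\Lambda$. Fix such a $\Lambda$.

Condition (C) is clear at points with $d\ge\delta/4$. By Step 1, any other point of $U$ lies on a compact path $\gamma\subset U\cap\{d\le\delta/2\}$ of diameter at least $\delta/4$. Let $P(r)$ be the statement that every $a\in\gamma$ is within distance $2\Lambda r$ of a point with $d\ge r$. It holds for $r\le\min_\gamma d$.

Assume $P(r)$ with $r\le\delta/(100\Lambda)$, and let $a\in\gamma$. Choose $a'\in\gamma$ with $|a-a'|=6\Lambda r$. Let $x$ and $y$ be the points that $P(r)$ provides for $a$ and $a'$. By (6.3), there is $z$ with $d(z)\ge2r$ and $|z-a|\le3\Lambda r$. Hence $P(2r)$ holds.

So $P(r)$ holds for all $r\le\delta/(100\Lambda)$, and these constants do not depend on $\gamma$. This proves (C) at the points of $U$, and by approximation on $\overline U$.

*Step 3: Condition (H).* Suppose that (H) fails for some $\Lambda$. Then there are $r_m\to0$ and points $x_m,y_m$ as in (H) that admit no curve with $N=m$. For large $m$ we have $d(x_m)\le(\Lambda+1)r_m$, since otherwise the segment would be admissible.

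Take $v_m$ from (6.2) and rescale:
$$\Omega^m:=(\Omega-x_m)/r_m,\qquad\hat v_m(z):=r_m^{n-1}v_m(x_m+r_mz).$$
The norms $\|\nabla\hat v_m\|_1$ and $\|\hat v_m\|_{n/(n-1)}$ are bounded. Along a subsequence:

- $(y_m-x_m)/r_m\to y$;
- $\operatorname{dist}(\cdot,\Omega^m)\to\operatorname{dist}(\cdot,K)$ locally uniformly, for a non-empty closed set $K$;
- $1_{\Omega^m}\to\vartheta$ weakly* in $L^\infty$;
- $\hat v_m\to v$ in $L^1_{\rm loc}$, where $v\in BV_{\rm loc}\cap L^{n/(n-1)}$.

We have $\vartheta=0$ off $K$, and $\int_{B(z,r)}\vartheta\ge cr^n$ for $z\in K$ and $r\le1$. Thus $K$ is measure dense and $\vartheta>0$ a.e. on $K$. Since $\vartheta v=0$, the field $v$ vanishes a.e. on $K$. Moreover $\operatorname{div}v=\zeta_{0,1/2}-\zeta_{y,1/2}$ on $\mathbb R^n$.

Let $G$ be the component of $\mathbb R^n\setminus K$ that contains $0$. Then $y\notin G$, since a polygon from $0$ to $y$ in $G$ would give admissible curves for large $m$. Lemma 3.2 yields $\operatorname{div}(1_Gv)=\zeta_{0,1/2}$. Testing with a cut-off at radius $R$, we find
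$$1\le\frac CR\int_{\{R<|z|<2R\}}|v|\le C\|v\|_{L^{n/(n-1)}(\{|z|>R\})}\longrightarrow0\qquad(R\to\infty).$$
This contradiction proves (H). ∎

### 6.3. Definition of the extension operator

Let $\Omega$ and $U$ be locally uniform. By [Jo] and $|\partial\Omega|=0$, replacing $\Omega$ by the interior of its closure changes neither $W^{1,1}(\Omega)$ nor the solenoidal fields. It also preserves $U$ and local uniformity. So we may assume that $\Sigma:=\partial\Omega\subset\overline U$.

Put $\rho:=\operatorname{dist}(\cdot,\Sigma)$. By (C), the set $\Sigma$ is porous. Hence there is $\kappa>0$ with $|B(a,r)\cap\{\rho<tr\}|\le Ct^\kappa r^n$, and so
$$\int_{B(a,r)}\log(2+r/\rho)\le Cr^n\qquad(a\in\Sigma,\ r\text{ small}).\tag{6.4}$$
Fix $t_0>0$ so small that (C), (H) and (6.4) apply at all scales used below, and put $t_j:=2^{-j}t_0$.

*Step 1: Decomposition.* Let $A_j$ be a maximal $t_j$-separated subset of $\Sigma$. For $a\in A_j$, choose non-negative $\psi_{j,a}\in C_c^\infty(B(a,4t_j))$ with $|\nabla\psi_{j,a}|\le C/t_j$, such that $\eta_j:=\sum_a\psi_{j,a}$ is at most $1$ and equals $1$ on $\{\rho\le2t_j\}$. In particular $\eta_j=1$ on the support of $\eta_{j+1}$.

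By (C), there is a ball $B(z,t_j)\subset\Omega$ with $|z-a|\le Mt_j$. Let $u_{j,a}$ be the mean of $u$ over $B(z,t_j/2)$. Consider the following fields on $\mathbb R^n$, for $j\ge0$, $a\in A_j$ and $b\in A_{j+1}$:
$$\psi_{0,a}u_{0,a},\qquad\psi_{j,a}\psi_{j+1,b}(u_{j+1,b}-u_{j,a}),\qquad1_\Omega(1-\eta_{j+1})\psi_{j,a}(u-u_{j,a}).\tag{6.5}$$
Enumerate them as $(w_\alpha)$. Each depends linearly on $u$ and is supported in a ball $B_\alpha=B(a,r_\alpha)$ with $r_\alpha=4t_j$.

Their sum $w$ equals $\eta_0u$ in $\Omega$. Indeed, put $R_j:=\sum_a\psi_{j,a}(u-u_{j,a})$. The fields of the first kind sum to $\eta_0u-R_0$. Those of the other two kinds with index $j$ sum to $R_j-R_{j+1}$. At each point of $\Omega$, $R_j$ vanishes for large $j$.

Let $G_{j,a}:=\Omega\cap B(a,Ct_j)\cap\{\rho>t_j/C\}$. These sets have bounded overlap in $(j,a)$. If $C$ is large, then (H) for $\Omega$ and Poincaré's inequality along chains of balls give
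$$t_j^n|u_{j+1,b}-u_{j,a}|+\int_{\Omega\cap B(a,4t_j)\cap\{\rho\ge t_j\}}|u-u_{j,a}|\le Ct_j\int_{G_{j,a}}|\nabla u|$$
whenever $\psi_{j,a}\psi_{j+1,b}\not\equiv0$. The bound for the integral on the left holds for every $a\in A_j$.

The fields of the first two kinds in (6.5) are smooth at scale $t_j$, so (6.4) applies to them. Those of the third kind vanish outside $\Omega\cap\{\rho\ge t_j\}$. We obtain
$$\sum_\alpha\Big(\int|\nabla w_\alpha|\log\Big(2+\frac{r_\alpha}\rho\Big)+r_\alpha^n\|\nabla w_\alpha\|_{L^\infty(U)}\Big)\le C\|u\|_{W^{1,1}(\Omega)}.\tag{6.6}$$
In particular, $w=\sum_\alpha w_\alpha$ converges in $W^{1,1}(\mathbb R^n)$.

*Step 2: Correcting one piece.* Let $Q$ range over the Whitney cubes of $\mathbb R^n\setminus\Sigma$ that meet $\{\rho<4t_0\}$. Assign to each $Q$ an exterior bump $\theta_Q$ of size comparable to $\ell(Q)$, within distance $C\ell(Q)$ of $Q$. If $Q\subset U$, take it supported in $Q$. If $Q\subset\Omega$, use (C) for $U$. For integrable $g$ that vanishes outside $\{\rho<4t_0\}$, put
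$$\Pi g:=1_Ug+\sum_{Q\subset\Omega}\Big(\int_Qg\Big)\theta_Q .$$
The operator $\Pi$ is bounded on $L^1$.

For each $\alpha$, choose an exterior bump $\theta_\alpha$ of size $r_\alpha$ within distance $Cr_\alpha$ of $B_\alpha$. If $Q$ meets $B_\alpha$, there is $V_{Q,\alpha}\in C_c^\infty(U;\mathbb R^n)$ with
$$\operatorname{div}V_{Q,\alpha}=\theta_Q-\theta_\alpha,\qquad\|\nabla V_{Q,\alpha}\|_1\le C\log\big(2+r_\alpha/\ell(Q)\big).$$
To see this, use (C) to find exterior bumps near $Q$ at all dyadic scales between $\ell(Q)$ and $r_\alpha$. By (H) and (6.1), consecutive bumps can be joined inside $U$ at bounded cost.

For $Q\subset U$, let $\mathcal B_Q$ be a right inverse of the divergence with values in $W_0^{1,2}(Q;\mathbb R^n)$, obtained by scaling from the unit cube. With $g_\alpha:=\operatorname{div}w_\alpha$, define
$$v_\alpha:=\sum_{Q\subset U}\mathcal B_Q\Big(1_Qg_\alpha-\Big(\int_Qg_\alpha\Big)\theta_Q\Big)+\sum_Q\Big(\int_Qg_\alpha\Big)V_{Q,\alpha}.$$
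Only cubes that meet $B_\alpha$ contribute, and they lie in a fixed multiple of $B_\alpha$. By Hölder's inequality, the gradient of a term in the first sum has $L^1$-norm at most $C|Q|\,\|g_\alpha\|_{L^\infty(U)}$. Hence $\|\nabla v_\alpha\|_1$ is at most a constant times the $\alpha$-th term of (6.6). Moreover $v_\alpha=0$ in $\Omega$. Since $\int g_\alpha=0$ and $|\Sigma|=0$, we have $\operatorname{div}v_\alpha=\Pi g_\alpha$.

*Step 3: Conclusion.* Define
$$\mathscr Eu:=1_\Omega(1-\eta_0)u+w-\sum_\alpha v_\alpha .$$
By (6.6), this is a bounded linear extension operator, and its values are supported in $\overline{B_0}$.

Let $u$ be solenoidal. Then $\operatorname{div}w=\nabla\eta_0\cdot u$ in $\Omega$, and therefore
$$\operatorname{div}\mathscr Eu=1_U\operatorname{div}w-\Pi\operatorname{div}w=-\sum_{Q\subset\Omega}c_Q\theta_Q,\qquad c_Q:=\int_Q\nabla\eta_0\cdot u .$$
Only a fixed finite set of cubes contributes. So the divergence is supported in a fixed compact subset of $U$, which proves (L).

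Finally, $\sum_Qc_Q=0$ because $\mathscr Eu$ has compact support. If $U$ is connected, join these finitely many bumps to one of them, $\theta_*$, by fields $V_Q\in C_c^\infty(U;\mathbb R^n)$ with $\operatorname{div}V_Q=\theta_Q-\theta_*$. Then $\mathscr Eu+\sum_Qc_QV_Q$ is solenoidal on $\mathbb R^n$. This completes the proofs of Theorem 2.4 and Addendum 2.5. ∎

## 7. Cuspidal domains and applications

In the first two examples, $0<\gamma<1$, and $\Omega$ is a domain that is smooth away from the origin.

**Example 7.1 (Inward cusps).** Suppose that $F=\{x_n\ge|x'|^\gamma\}$ near $0$.

- The components of $U$ are quasiconvex, so (L) holds in $L^1$. This is the case left undecided in [GS].
- The set $F$ has density zero at the tip, so (E) fails in $L^p$ for $1<p<\frac n{n-1}$.
- The set $U$ violates both (C) and the John condition. By Theorem 2.3 and Section 6.2, (E) fails in $W^{1,p}$ for every $1\le p<\infty$.

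For $n\ge3$, $\Omega$ is an $(\varepsilon,\delta)$-domain, so all unconstrained Sobolev fields extend. The divergence constraint therefore does affect Sobolev extendability.

**Example 7.2 (Outward cusps).** Suppose that $\Omega=\{x_n>|x'|^\gamma\}$ near $0$. The complement is locally quasiconvex exactly when $n\ge3$. So (L) holds in $L^1$ for $n\ge3$, while (E) fails in $L^1$ for $n=2$.

**Example 7.3 (The endpoint $W^{1,1}$).** Let $\Omega=B(0,2)\setminus\{|x'|\le|x_3|\le1\}\subset\mathbb R^3$. This is an $(\varepsilon,\delta)$-domain. The three components of $U$ are John domains, but (H) fails at the common tip of the two cones. Hence (L) holds in $W^{1,p}$ for all $1<p<\infty$, while (E) fails in $W^{1,1}$.

**Corollary 7.4.** *Let $\Omega\subset\mathbb R^2$ be a Jordan domain and $1<p<2$. Then (E) holds in $W^{1,p}$ if and only if $\Omega$ is a quasidisk.*

*Proof.* Assume (E). By Theorem 2.3, the exterior is a John domain and $\Omega$ supports the Sobolev–Poincaré inequality. So $\Omega$ is a John domain by [BK]. A Jordan domain whose interior and exterior are both John domains is a quasidisk [NV]. The converse follows from [Jo] and Theorem 2.3, since both sides of a quasicircle are uniform. ∎

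Lemma 5.1 also allows us to drop the separation property from the theorem of [JKK] whenever Hardy's inequality holds.

**Corollary 7.5.** *Let $G$ be a bounded domain and $1<p<\infty$. Assume that $\|v/d_G\|_p\le C\|\nabla v\|_p$ on $W_0^{1,p}(G)$, which is always true for $p>n$ by [Le]. Then the divergence maps $W_0^{1,p}(G;\mathbb R^n)$ onto the mean-zero functions in $L^p(G)$ if and only if $G$ is a John domain.*

*Proof.* Sufficiency is [ADM]. For necessity, choose $\delta>0$ and $\theta\in C_c^\infty(\{d_G>\delta\})$ with $\int\theta=1$. Given a Lipschitz function $\phi$ with compact support in $\{0<d_G<\delta\}$, put $g=|\phi|^{p'-1}\operatorname{sgn}\phi$. Solve $\operatorname{div}v=g-(\int g)\theta$ with norm control. The computation in Section 5.2 gives (5.1) with $q=p'$, and we conclude by Lemma 5.1 as before. ∎
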